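\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\taud}{\tau_\partial}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}

\title{The equilibrium bias of quasi-stationary Monte Carlo\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quasi-stationary distributions are simulated by replacing a killed Markov process with a finite system of particles. We study the long-run effect of this perturbation for the Fleming--Viot system, when the target has $d$ independent coordinates and there are $N=e^{\alpha d+o(d)}$ particles. We first take each coordinate to be a finite Markov chain or an elliptic diffusion on a compact manifold, reversible or not. If $\alpha=0$, the particles converge to the equilibrium of the \emph{unkilled} process. Apart from isolated values of $\alpha$, they miss the target whenever $\alpha$ is below an explicit relative entropy, however they are started and however long they run. For Gaussian targets we then compute the limit for every $\alpha$, and find a phase transition exactly at this entropy.
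\end{abstract}

\section{Introduction}

A Markov process which is killed at a state-dependent rate, and conditioned to survive, typically settles into a \emph{quasi-stationary distribution}. In quasi-stationary Monte Carlo (QSMC) the killing is designed so that this distribution is a Bayesian posterior \cite{Pollock,WKRS}, and diffusion Monte Carlo uses the same mechanism to compute ground states. Rudolf and Wang \cite{RW} studied the stability of such methods under perturbations of the generator. In a Gaussian example they found that truncating the killing rate causes an error which, in every dimension, decays exponentially in the truncation level.

Particle implementations involve a further perturbation, since the conditioned law is represented by only $N$ points. For a fixed, sufficiently mixing model the resulting error is $O(N^{-1/2})$ uniformly in time, but the known constants grow exponentially with the dimension. This leaves open the question which decides whether the method scales: in high dimension, what does the particle system sample from once it has reached equilibrium?

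We address this question for the Fleming--Viot system and product targets $\pi^{\otimes d}$, when $d^{-1}\log N\to\alpha$. The relevant quantity is
\[
H^*=\sup_{s\ge0}\ \mathrm{KL}\big(\P_\pi(X_0\in\cdot\mid\taud>s)\,\big\|\,\pi\big),
\]
where $X$ is a single coordinate and $\taud$ is its killing time.

Our first result, Theorem~\ref{thm:general}, covers all irreducible finite chains and all smooth elliptic diffusions on closed manifolds. If $N$ grows subexponentially, for instance polynomially, the killing has no effect in the limit: the coordinates of every particle are distributed according to the invariant law of the unkilled process. For $0<\alpha<H^*$, outside a discrete set, the system cannot stay close to the target, whatever its initial state. It does converge to the target when $\alpha$ exceeds an explicit constant.

Our second result, Theorem~\ref{thm:gauss}, solves the Gaussian case, including the example of \cite{RW}. In the long run the particles have a variance $\sigma_\alpha^2$ per coordinate, which we give explicitly. It is correct if and only if $\alpha\ge H^*$, so the general lower bound is attained. For Brownian motion with a standard Gaussian target, the threshold is
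\[
N=(2/\sqrt e)^{d/2}\approx1.10^{\,d},
\]
and $\sigma_\alpha^2\sim(48\alpha)^{-1/2}$ as $\alpha\to0$.

\subsection{Related results and literature review}

The Fleming--Viot system goes back to \cite{BHM,DM00}. Time-uniform error bounds for a fixed model are given in \cite{DM03,Rousset}, and more recently in \cite{JR,CCJS}. Its deterioration in large systems is familiar in computational physics. Nemec \cite{Nemec} predicted from numerical evidence a cost at least exponential in the square root of the system size, and \cite{BM} documents large population-size biases. We are not aware of a proof of exponential cost at equilibrium, nor of a formula for the bias.

For a single step of importance sampling the picture is well understood \cite{BBL}. In particular, Chatterjee and Diaconis \cite{CD} showed that the required sample size is the exponential of a relative entropy, and our threshold is of the same nature. For sequential Monte Carlo over a finite horizon, \cite{Golowich} gives upper bounds in terms of the tails of the corresponding likelihood ratios. Polynomial cost is possible when the moves preserve a sequence of tempered targets \cite{BCJ}, which the moves of QSMC do not. These analyses start from independent particles with a known law. At equilibrium the particles are dependent, and their law is the unknown.

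Our proofs rest on the idea that a finite population cannot use a path along which the expected number of individuals drops below one. This cut-off heuristic is due to \cite{TLK,BD}. It has been made rigorous over finite rescaled horizons for branching Brownian motion \cite{BBHHR} and for models of trait evolution \cite{CMMT}. It is applied formally to a stationary regime in \cite{HFOC}, and a fixed-size population under strong selection is analysed in \cite{Schweinsberg}. The distinction between typical individuals and their ancestors is also classical \cite{BG}. The new step here is Proposition~\ref{prop:main}, which describes ancestral lines without any knowledge of the random rate at which particles reproduce. Together with a maximum principle, it gives access to infinite horizons.

\subsection{Background to the particle system}
\label{sec:background}

Let $X$ be a Markov process on $E$ with generator $\cL$, killed at rate $\kappa\ge0$ at time $\taud$. We write
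\[
P_tf(x)=\E_x\Big[f(X_t)\exp\Big(-\int_0^t\kappa(X_r)\dif r\Big)\Big].
\]
A quasi-stationary distribution $\pi$ satisfies $\pi P_t=e^{-\lambda t}\pi$, with $\lambda=\pi(\kappa)$. Set
\begin{equation}\label{eq:H}
h_s=e^{\lambda s}P_s1,\qquad \pi_s=h_s\pi,\qquad H(s)=\pi_s(\log h_s),\qquad H^*=\sup_{s\ge0}H(s).
\end{equation}
Thus $\pi_s$ is the law of $X_0$ under $\P_\pi$, given survival up to time $s$.

The $d$-dimensional model consists of $d$ independent copies of the process, killed at rate $\kappa_d(x)=\sum_{j}\kappa(x_j)$. It has quasi-stationary distribution $\pi^{\otimes d}$ and eigenvalue $d\lambda$. We keep the notation $X$, $\taud$ and $\P_x$ for $x\in E^d$, and regard $X$ as continuing after $\taud$.

The Fleming--Viot system has $N$ particles $X^1,\dots,X^N$ in $E^d$, which move independently like $X$. At rate $\kappa_d(X^i_t)$, particle $i$ jumps to the position of a particle chosen uniformly among all $N$. It then inherits the past trajectory of that particle, so that each particle carries an \emph{ancestral line}. We write
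\[
m_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},\qquad \theta^d_t=\frac{m_t(\kappa_d)}{d},\qquad \Theta^d(s,t)=\int_s^t\theta^d_r\dif r,
\]
and $(\cF_t)$ for the filtration of the system. The algorithm uses $m_t$ to estimate $\pi^{\otimes d}$ and $\theta^d_t$ to estimate $\lambda$.

The role of $H^*$ can now be anticipated. If the system were accurate, the ancestor of a typical particle $s$ time units ago would have coordinates distributed as $\pi_s$. Such states have probability about $e^{-dH(s)}$ under the target, so a population smaller than $e^{dH^*}$ should not contain the ancestors it needs.

\subsection{Outline}

Section~\ref{sec:lines} describes ancestral lines in an abstract setting. Section~\ref{sec:general} applies this to compact state spaces, and Section~\ref{sec:gauss} to Gaussian targets. The martingale estimates are proved in the Appendix.

\section{Ancestral lines in high dimensions}
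\label{sec:lines}

We summarise a state $x\in E^d$ by its \emph{type} $\zeta(x)$. This will be the empirical distribution of the coordinates in Section~\ref{sec:general}, and $|x|^2/d$ in Section~\ref{sec:gauss}.

\subsection{Assumptions and first consequences}

Types take values in a metric space $(\cZ,\rho)$ whose closed balls are compact.

\begin{assumption}\label{ass:model}
There are nonnegative functions $k(z)$, $v_t(z)$, $\ell_t(z)$, and $\cZ$-valued maps $\Phi_t(z)$ and $\Psi_{r,t}(z)$, for $0\le r\le t$. They are jointly continuous in all their arguments, do not depend on $d$, and satisfy the following.
\begin{enumerate}
\item[(a)] $\kappa_d(x)=d\,k(\zeta(x))$ and $\P_x(\taud>t)=\exp(-d\,v_t(\zeta(x)))$.
\item[(b)] $\Psi_{0,t}$ is the identity, and $\Psi_{r'-r,t-r}\circ\Psi_{r,t}=\Psi_{r',t}$ for $r\le r'\le t$. Moreover $v_0=0$, $\ell_t\ge k$, and
\[
v_t(z)-v_{t-r}(\Psi_{r,t}z)=\int_0^r\ell_{t-q}(\Psi_{q,t}z)\dif q .
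\]
\end{enumerate}
For every compact $K\subset\cZ$, the following hold for large $d$, uniformly over $\zeta(x)\in K$.
\begin{enumerate}
\item[(c)] Given $\eps>0$ and $r\le t$, there is $c>0$ such that
\[
\P_x\big(\rho(\zeta(X_r),\Psi_{r,t}\zeta(x))>\eps\mid\taud>t\big)\le e^{-cd},\qquad
\P_x\big(\rho(\zeta(X_t),\Phi_t\zeta(x))>\eps\big)\le e^{-cd}.
\]
\item[(d)] Given $\eps,M>0$, there is $h>0$ such that $\P_x\big(\sup_{r\le h}\rho(\zeta(X_r),\zeta(x))>\eps\big)\le e^{-Md}$.
\item[(e)] $k(\zeta(X))$ is a semimartingale. While the type is in $K$, its drift and its predictable quadratic variation have densities bounded uniformly in $d$.
\end{enumerate}
\end{assumption}

Thus $\Phi$ is the flow of types for the unkilled process, and $\Psi_{\cdot,t}$ is the flow given survival up to time $t$. We call a path $(z_r)_{s\le r\le t}$ \emph{conditioned} if $z_r=\Psi_{r-s,t-s}(z_s)$ for all $r$. By (b), its restriction to any interval $[s',t]$ is again conditioned.

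We allow the origin of time to be shifted, so the system may start at a negative time.

\begin{assumption}\label{ass:system}
As $d\to\infty$, we have $N\to\infty$ and $d^{-1}\log N\to\alpha\in[0,\infty)$. There are a compact set $K\subset\cZ$ and a closed interval $I\subset\R$, with rational or infinite endpoints, with the following property. On each compact subinterval of $I$ the system is defined for large $d$, and with probability tending to one all particles have types in $K$ throughout that subinterval.
\end{assumption}

Both assumptions are in force for the rest of this section. We start with a version of the standard unbiasedness and variance estimates \cite{DM00,Villemonais}, proved in Appendix~\ref{app:moments}.

\begin{lemma}\label{lem:moments}
Let $F\ge0$ be a measurable functional of paths on $[s,t]$, and let $\xi^i_r$ be the ancestral line on $[s,r]$ of particle $i$ at time $r$. Put $S=e^{-d\Theta^d(s,t)}\sum_iF(\xi^i_t)$. Then, for $r\in[s,t]$,
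\[
\E[S\mid\cF_r]=e^{-d\Theta^d(s,r)}\sum_iG_r(\xi^i_r),\qquad\text{where}\quad
G_r(\xi)=\E\Big[F(X)e^{-\int_r^t\kappa_d(X_q)\dif q}\,\Big|\,X_{[s,r]}=\xi\Big].
\]
If $F\le1$, then $\mathrm{Var}(S\mid\cF_s)\le2\,\E[S\mid\cF_s]$.
\end{lemma}

Fix a countable base $\cJ$ of open balls in $\cZ$, and let $n_t(J)$ be the number of particles with type in $J$ at time $t$. From now on a \emph{line} $\omega$ means the path of types along an ancestral line. The next lemma collects the probabilistic estimates of this section; see Appendix~\ref{app:events} for its proof.

\begin{lemma}\label{lem:events}
There is a constant $C$ with the following property. Fix rational times $s\le r\le t$ in $I$, a rational $\eps>0$, a ball $J\in\cJ$ and an integer $B\ge2$. Then there are $h=h(\eps)>0$, and $c>0$ not depending on $J$, such that each of the following events has probability tending to one.
\begin{enumerate}
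\item[\rm(E1)] $\theta^d_{t'}-\theta^d_{s'}\le C(t'-s')+\eps$ for all real $s\le s'\le t'\le t$.
\item[\rm(E2)] The line of any particle, at any time in $[s,t]$, oscillates by at most $\eps$ on every subinterval of $[s,t]$ of length at most $h$ on which it is defined.
\item[\rm(E3)] The number of particles at time $t$ whose line has $\omega(s)\in J$ is at most
\[
d\,n_s(J)\exp\big(d\,\Theta^d(s,t)-d\inf\nolimits_Jv_{t-s}\big).
\]
For those which also have $\rho(\omega(r),\Psi_{r-s,t-s}\omega(s))>\eps$, the bound holds with an extra factor $e^{-cd}$.
\item[\rm(E4)] No particle at time $t$ has a line with both
\[
\rho(\omega(t),\Phi_{t-s}\omega(s))>\eps\qquad\text{and}\qquad\int_s^t\big(k(\omega(q))-\theta^d_q\big)\dif q\ge\alpha-c .
\]
\item[\rm(E5)] If $\mu:=\sum_i\P_{X^i_s}(\zeta(X_{t-s})\in J,\ \taud>t-s)$ is at least $d$, then $n_t(J)\ge\frac12\mu\,e^{d\Theta^d(s,t)}$.
\item[\rm(E6)] Let $\nu_q$ be the number of particles at time $q$ whose line has visited $J$ during $[s,q]$, and let $\bar k_q$ be the average of $k$ over their current types. Then
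\[
\frac1d\log(B+\nu_t)\ge\int_s^t\frac{\nu_q}{B+\nu_q}\Big(\theta^d_q-\bar k_q-\frac CB\Big)\dif q-\eps .
\]
\end{enumerate}
\end{lemma}

These events form a countable family. Suppose that some further events $\Omega_d$ have probabilities which do not tend to zero. Then, along a subsequence, we can choose one outcome from each $\Omega_d$ so that every event of Lemma~\ref{lem:events}, and confinement to $K$ on every compact subinterval of $I$, holds for all large $d$. Passing to a further subsequence, we may arrange two more things.
\begin{itemize}
\item By (E1) and Helly's theorem, $\theta^d\to\theta$ in $L^1_{\rm loc}(I)$, where $\theta$ has at most countably many discontinuities. We write $\Theta(s,t)=\int_s^t\theta$.
\item The limits $u_t(J)=\lim d^{-1}\log n_t(J)\in\{-\infty\}\cup[0,\alpha]$ exist for all rational $t\in I$ and $J\in\cJ$.
\end{itemize}
We call the result a \emph{typical sequence}. To prove that $\P(\Omega_d)\to0$, it suffices to show that no typical sequence can be drawn from the $\Omega_d$. We now fix a typical sequence, so that the rest of this section is deterministic.

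For rational $t$, put $u_t(z)=\inf_{J\ni z}u_t(J)$, and call $z$ \emph{dominant at time $t$} if $u_t(z)=\alpha$. A compact set without dominant types is covered by finitely many balls with $u_t(J)<\alpha$, and so contains $o(N)$ particles. Hence dominant types exist, they lie in $K$, and every neighbourhood of the set of dominant types contains $N-o(N)$ particles.

A \emph{lineage} on $[s,t]$ is a uniform limit, along a subsequence, of lines of particles at time $t$. By (E2) and the Arzel\`a--Ascoli argument, every sequence of lines with $d\to\infty$ has a uniformly convergent subsequence, and the lineages form a compact set of continuous paths.

\subsection{Auxiliary estimates}

Given a rational terminal time $t\in I$, define
\begin{equation}\label{eq:U}
U(s,z)=\alpha-\Theta(s,t)+v_{t-s}(z),\qquad s\le t .
\end{equation}
Informally, $e^{dU(s,z)}$ particles of type $z$ at time $s$ are needed to produce the whole population at time $t$. Along a conditioned path on $[s,t]$, Assumption~\ref{ass:model}(b) gives
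\begin{equation}\label{eq:gain}
U(r,z_r)-U(s,z_s)=\int_s^r\big(\theta_q-\ell_{t-q}(z_q)\big)\dif q .
\end{equation}
The next two lemmas compare $u$ and $U$ in opposite directions.

\begin{lemma}\label{lem:ancestor}
Let $\alpha>0$, let $z$ be dominant at time $t$, and let $T>0$ be rational with $t-T\in I$. There is a lineage $\gamma$ on $[t-T,t]$ with $\gamma(t)=z$ such that, for all rational $s\in[t-T,t)$,
\[
u_s(\gamma(s))\ge U(s,\gamma(s)).
\]
If equality holds at $s$, then $\gamma$ is conditioned on $[s,t]$.
\end{lemma}

\begin{proof}
We claim that some lineage $\gamma$ ending at $z$ has the following property: each of its uniform neighbourhoods contains $e^{d\alpha-o(d)}$ lines along a subsequence. If not, cover the compact set of lineages ending at $z$ by finitely many open neighbourhoods whose union $O$ contains at most $e^{d\alpha'}$ lines for large $d$, where $\alpha'<\alpha$. For some ball $J\ni z$ and all large $d$, every line ending in $J$ lies in $O$. Otherwise a sequence of lines outside $O$ would converge to a lineage ending at $z$. Thus $u_t(z)\le\alpha'$, a contradiction.

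Now apply the first part of (E3) to the lines near $\gamma$, and let $J$ shrink to $\gamma(s)$. This gives
\[
\alpha\le u_s(\gamma(s))+\Theta(s,t)-v_{t-s}(\gamma(s)),
\]
which is the stated inequality. If $\gamma$ is not conditioned on $[s,t]$, then by continuity there are rational $r$ and $\eps$ such that the second part of (E3) applies to all lines near $\gamma$. The right-hand side can then be decreased by $c$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $s<t$ be rational times in $I$, and let $(z_r)$ be a conditioned path on $[s,t]$. If
\begin{equation}\label{eq:feasible}
u_s(z_s)+U(r,z_r)-U(s,z_s)>0\qquad\text{for all }r\in[s,t],
\end{equation}
then $u_s(z_s)\le U(s,z_s)$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:feasible} is bounded below by some $c>0$. Choose a rational partition of $[s,t]$ so fine that $v_{t-r}(z_r)$ changes by less than $c$ in each step. We show by induction that, at the partition points,
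\[
u_r(z_r)\ge u_s(z_s)+U(r,z_r)-U(s,z_s).
\]
At $r=t$ this proves the lemma, because $u_t\le\alpha=U(t,\cdot)$.

Let $r<r'$ be consecutive points and let $J'\ni z_{r'}$. By Assumption~\ref{ass:model}(c), if $J\ni z_r$ is small enough and $d$ is large, then
\[
\P_x\big(\zeta(X_{r'-r})\in J'\mid\taud>t-r\big)\ge\tfrac12\qquad\text{whenever }\zeta(x)\in J.
\]
The Markov property and Assumption~\ref{ass:model}(a) turn this into
\[
\P_x\big(\zeta(X_{r'-r})\in J',\ \taud>r'-r\big)\ge\tfrac12\exp\big(-d\sup\nolimits_Jv_{t-r}+d\inf\nolimits_{J'}v_{t-r'}\big).
\]
By the induction hypothesis $u_r(z_r)\ge c$. So for small $J$ and $J'$, the sum $\mu$ in (E5), formed with $r$, $r'$ and $J'$, is exponentially large. Applying (E5) and shrinking both balls, we obtain
\[
u_{r'}(z_{r'})\ge u_r(z_r)+\Theta(r,r')-v_{t-r}(z_r)+v_{t-r'}(z_{r'}),
\]
which is the induction step.
\end{proof}

Lemma~\ref{lem:growth} needs exponentially many particles to start from. These can be grown from a single line, provided that it is killed less often than the average particle.

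\begin{lemma}\label{lem:seed}
Let $s$ be interior to the domain of a lineage $\gamma$. Suppose that $\theta\ge k(\gamma(s))+c$ almost everywhere near $s$, for some $c>0$. Then every neighbourhood of $(s,\gamma(s))$ contains a point $(s',z')$ with $s'$ rational and $u_{s'}(z')>0$.
\end{lemma}

\begin{proof}
Let $W$ be a closed ball around $\gamma(s)$, so small that $k\le k(\gamma(s))+c/4$ on $W$. Take $J\ni\gamma(s)$ and a rational $\eps$ such that the closed $\eps$-neighbourhood of $J$ lies in $W$. Choose a rational interval $[s_1,s']$ close to $s$, of length at most $h(\eps)$, on which $\gamma\in J$ and the bound on $\theta$ holds.

We use (E6) on this interval, with $C/B\le c/4$. By (E2), the particles counted by $\nu_q$ have types in $W$. Along the subsequence defining $\gamma$, we have $\nu_q\ge1$ for all $q\in[s_1,s']$. Since $\theta^d\to\theta$ in $L^1$, and the error in (E6) is arbitrarily small,
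\[
\liminf\frac1d\log(B+\nu_{s'})\ge\frac{c\,(s'-s_1)}{2(B+1)}>0
\]
along that subsequence. By compactness, $u_{s'}(z')>0$ for some $z'\in W$.
\end{proof}

\subsection{Main estimates}

With subexponentially many particles, lineages do not respond to the killing.

\begin{proposition}\label{prop:blind}
If $\alpha=0$, every lineage on a rational interval $[s,t]$ satisfies $\gamma(t)=\Phi_{t-s}(\gamma(s))$.
\end{proposition}

\begin{proof}
Since $u\le0$, Lemma~\ref{lem:seed} shows that $\theta\le k\circ\gamma$ at every interior continuity point of $\theta$. Lines converging to $\gamma$ therefore satisfy $\liminf\int_s^t(k(\omega)-\theta^d)\ge0$. The claim follows from (E4).
\end{proof}

When $\alpha>0$, the ancestors of a dominant type follow a conditioned path back in time until their number ceases to be exponentially large. At that moment their number cannot be growing at an exponential rate.

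\begin{proposition}\label{prop:main}
Let $\alpha>0$, let $z$ be dominant at time $t$, and let $T>0$ be rational with $t-T\in I$. There are $s_*\in[t-T,t)$ and a conditioned path $(z_r)$ on $[s_*,t]$, with $z_t=z$ and $U(r,z_r)>0$ for $r\in(s_*,t]$, such that one of the following holds:
\begin{enumerate}
\item[\rm(A)] $s_*=t-T$ and $U(s_*,z_{s_*})\le\alpha$;
\item[\rm(B)] $U(s_*,z_{s_*})=0$, and there is no $c>0$ such that $\theta\ge\ell_{t-s_*}(z_{s_*})+c$ almost everywhere near $s_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma$ be the lineage from Lemma~\ref{lem:ancestor}, and write $U(r)=U(r,\gamma(r))$. Let $s_*$ be the least $s\in[t-T,t]$ such that $\gamma$ is conditioned on $[s,t]$ and $U>0$ on $(s,t]$. It exists by continuity, since $s=t$ qualifies. Put $z_r=\gamma(r)$. If $s_*=t-T$, then (A) holds by Lemma~\ref{lem:ancestor}. Assume from now on that $s_*>t-T$.

Suppose first that $U(s_*)>0$. For rational $s<s_*$ close to $s_*$, the conditioned path on $[s,t]$ started from $\gamma(s)$ is uniformly close to $\gamma$, so $U$ is positive along both paths. Since $u_s(\gamma(s))\ge U(s)$, condition \eqref{eq:feasible} holds. Lemma~\ref{lem:growth} then gives equality in Lemma~\ref{lem:ancestor}, so $\gamma$ is conditioned on $[s,t]$. This contradicts the minimality of $s_*$. Hence $U(s_*)=0$, and in particular $s_*<t$.

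Suppose next that $\theta\ge\ell_{t-s_*}(z_{s_*})+c$ almost everywhere near $s_*$. Consider a conditioned path on $[s',t]$ started from $z'$. There is $\delta>0$ such that, for all $(s',z')$ near $(s_*,z_{s_*})$, the integrand in \eqref{eq:gain} is at least $c/2$ on $[s',s_*+\delta]$. For $r\in[s_*+\delta,t]$, the integral in \eqref{eq:gain} converges uniformly to $U(r)>0$ as $(s',z')\to(s_*,z_{s_*})$. So the integral is nonnegative for all $r\in[s',t]$, whenever $(s',z')$ lies in some neighbourhood of $(s_*,z_{s_*})$. In this neighbourhood, for rational $s'$, Lemma~\ref{lem:growth} gives
\begin{equation}\label{eq:implication}
u_{s'}(z')>0\quad\Longrightarrow\quad u_{s'}(z')\le U(s',z').
\end{equation}

Take a rational $s<s_*$ close to $s_*$. Since $\ell\ge k$, Lemma~\ref{lem:seed} shows that points with $u>0$ accumulate at $(s,\gamma(s))$. By \eqref{eq:implication} and the continuity of $U$, we get $U(s)\ge0$. It follows that $u_s(\gamma(s))\le U(s)$: this is \eqref{eq:implication} if the left-hand side is positive, and is immediate otherwise. By Lemma~\ref{lem:ancestor}, $\gamma$ is therefore conditioned on $[s,t]$. But then \eqref{eq:gain} gives
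\[
U(s_*)\ge U(s)+\tfrac c2(s_*-s)>0,
\]
a contradiction. Thus (B) holds.
\end{proof}

\section{General product targets}
\label{sec:general}

\subsection{Further notation}

\begin{assumption}\label{ass:compact}
Each coordinate is an irreducible Markov chain on a finite set $E$, or an elliptic diffusion with smooth coefficients on a compact connected manifold $E$ without boundary. The killing rate is not constant, and in the second case it is smooth.
\end{assumption}

We use some standard consequences. The transition densities at time $1$, with and without killing, are bounded above and away from zero. Hence, uniformly in $x$ and in total variation, $\P_x(X_t\in\cdot)$ converges to the invariant law $\Gamma$ of the unkilled process, and $\P_x(X_t\in\cdot\mid\taud>t)$ converges to the unique quasi-stationary distribution $\pi$; see \cite{CV}. For the same reason
\[
D:=\sup_{t\ge0}\ \log\frac{\max P_t1}{\min P_t1}<\infty .
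\]
Since $\kappa$ is not constant, $\Gamma\ne\pi$. Finally, for continuous $f$, the map $t\mapsto P_tf$ is real analytic from $(0,\infty)$ to $C(E)$. This gives backward uniqueness. Indeed, if a signed measure $\nu$ has $\nu P_s=0$, then $\nu P_tf$ vanishes for $t\ge s$, hence for all $t>0$, and so $\nu=0$.

The function $H$ in \eqref{eq:H} is analytic on $(0,\infty)$, and as $s\to0$ we have
\[
H'(s)=\pi(\partial_sh_s\log h_s)=s\,\mathrm{Var}_\pi(\kappa)+o(s).
\]
In particular $H^*>0$. For $\alpha\in(0,H^*)$ let $s_\alpha=\min\{s:H(s)=\alpha\}$, and call $\alpha$ \emph{exceptional} if $H'(s_\alpha)=0$. For each $\eps>0$ there are only finitely many exceptional values below $H^*-\eps$. There are none if $H'>0$ on $(0,\infty)$.

Let $\cZ$ be the compact space of probability measures on $E$. We use the metric $\rho(\mu,\nu)=\sum_{j\ge1}2^{-j}|\mu(f_j)-\nu(f_j)|$, where $(f_j)$ is dense in the unit ball of $C(E)$. The type of $x\in E^d$ is
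\[
\zeta(x)=\frac1d\sum_{j=1}^d\delta_{x_j}.
\]
A sample from $\pi^{\otimes d}$ has type close to $\pi$ with high probability, so producing the right type is a weak requirement on an algorithm.

\begin{lemma}\label{lem:compact}
Under Assumption~\ref{ass:compact}, Assumption~\ref{ass:model} holds. With $g_t=P_t1$, one may take $\Phi_t(\mu)=\P_\mu(X_t\in\cdot)$ and
\[
k(\mu)=\mu(\kappa),\qquad v_t(\mu)=-\mu(\log g_t),\qquad \Psi_{r,t}(\mu)(f)=\mu\big(P_r(fg_{t-r})/g_t\big).
\]
\end{lemma}

\begin{proof}
Part (a) and the flow property are immediate. Differentiating $v_{t-r}(\Psi_{r,t}\mu)$ in $r$ gives (b), with
\[
\ell_t(\mu)=\mu\Big(\kappa+\frac{\cL(g_t\log g_t)-(1+\log g_t)\cL g_t}{g_t}\Big).
\]
This is continuous, and the fraction is nonnegative because $x\log x$ is convex. The coordinates are independent, both with and without conditioning on survival, so (c) follows from Hoeffding's inequality. For (d), the displacement of the type is at most the average over $j$ of $\sup_{r\le h}\rho(\delta_{X_{r,j}},\delta_{x_j})$. These variables are independent and bounded by $2$, and their means tend to zero uniformly as $h\to0$. Chernoff's bound then gives (d). Part (e) holds because $\cL\kappa$ and $\cL(\kappa^2)$ are bounded.
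\end{proof}

Assumption~\ref{ass:system} holds with $K=\cZ$, whatever the initial configuration.

\subsection{The long-run behaviour}

\begin{theorem}\label{thm:general}
Let Assumption~\ref{ass:compact} hold, and let $N\to\infty$ with $d^{-1}\log N\to\alpha\in[0,\infty)$. The initial configurations are arbitrary, and $t_d\to\infty$ is any sequence of times.
\begin{enumerate}
\item[\rm(i)] If $\alpha=0$, then $\max_i\rho(\zeta(X^i_{t_d}),\Gamma)\to0$ in probability.
\item[\rm(ii)] If $0<\alpha<H^*$ and $\alpha$ is not exceptional, there are $T,c>0$ such that, for all large $d$, all initial configurations and all $t\ge0$,
\[
\int_t^{t+T}\E\,m_s\big(\rho(\zeta,\pi)\big)\dif s\ge c .
\]
In particular, for the stationary system $\E\,m_0(\rho(\zeta,\pi))$ is bounded away from zero as $d\to\infty$.
\item[\rm(iii)] If $\alpha>2D$, then $m_{t_d}(\rho(\zeta,\pi))\to0$ in probability.
\end{enumerate}
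\end{theorem}

\begin{proof}
(i) Shift $t_d$ to $0$ and take $I=\R$. Along a typical sequence, any limit $z$ of types of particles at time $0$ is the endpoint of a lineage on $[-T,0]$, for every integer $T$. By Proposition~\ref{prop:blind}, $z\in\Phi_T(\cZ)$ for every $T$, and so $z=\Gamma$.

(ii) Fix an integer $T>s_\alpha+1$. If the claim fails, the integral tends to zero along some sequence of dimensions, initial configurations and times $t$. Choose a time in $[t+T-1,t+T]$ at which the integrand tends to zero, shift it to $0$, and take $I=[1-T,0]$. Since $k$ is continuous and $k(\pi)=\lambda$, there is a typical sequence for which $\theta=\lambda$ almost everywhere and $\pi$ is dominant at time $0$.

Apply Proposition~\ref{prop:main} on $I$ to this dominant type. For $0\le s\le-s_*$, the conditioned path satisfies
\[
(z_{-s}/g_s)P_s=\pi=e^{\lambda s}\pi P_s .
\]
By backward uniqueness $z_{-s}=\pi_s$, and hence
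\[
U(-s,z_{-s})=\alpha-\lambda s-\pi_s(\log g_s)=\alpha-H(s).
\]
As $U$ is positive along the path after time $s_*$, we have $s_*\ge-s_\alpha>1-T$. So (B) holds, and $s_*=-s_\alpha$. But \eqref{eq:gain} gives $\lambda-\ell_{s_\alpha}(\pi_{s_\alpha})=H'(s_\alpha)>0$, which contradicts (B).

(iii) Take $I=\R$ as in (i), and fix a typical sequence. Lemma~\ref{lem:ancestor} and continuity give $\Theta(s,r)\ge\min v_{r-s}$ for all $s\le r$. Let $s<t$ be rational, and start a conditioned path on $[s,t]$ from a type which is dominant at time $s$. The left-hand side of \eqref{eq:feasible} is then at least
\[
\alpha+\min v_{r-s}+\min v_{t-r}-\max v_{t-s}\ge\alpha-2D>0,
\]
because $\max v_t$ is subadditive in $t$ and $\max v_t-\min v_t\le D$. So Lemma~\ref{lem:growth} gives $\Theta(s,t)\le\max v_{t-s}$, and by continuity this holds for real $s$. Hence $U\ge\alpha-D>0$ everywhere, and alternative (B) is impossible.

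A dominant type therefore belongs to $\Psi_{T,T}(\cZ)$ for every integer $T$. Since
\[
\Psi_{T,T}(\mu)=\int\P_x(X_T\in\cdot\mid\taud>T)\,\mu(\mathrm dx)\longrightarrow\pi
\]
uniformly in $\mu$, the only dominant type is $\pi$.
\end{proof}

\begin{remark}
That some exponential number of particles suffices is in line with the known time-uniform bounds \cite{DM03,Rousset}. The main content of the theorem is in (i) and (ii). Together, the three parts place the exponent above which the system always finds $\pi$ in the interval $[H^*,2D]$. We do not determine it in this generality, and we make no claim at exceptional values of $\alpha$.
\end{remark}

\section{Gaussian targets: the exact bias}
\label{sec:gauss}

\subsection{Notation and auxiliary results}

Let $a\ge0$ and $b>0$, and consider on $\R^d$ the killed diffusion
\[
\mathrm dX_t=-aX_t\dif t+\mathrm dW_t,\qquad\kappa_d(x)=b|x|^2 .
\]
Put $R(p)=b-2ap-2p^2$, and let $\lambda=(\sqrt{a^2+2b}-a)/2$ be its positive root. The target for each coordinate is $\pi=\mathcal N(0,\lambda/b)$. Let $p_t$ solve $p'=R(p)$ with $p_0=0$, so that $p_t$ increases to $\lambda$. We take $\cZ=[0,\infty)$, $\zeta(x)=|x|^2/d$, and
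\[
k(z)=bz,\qquad v_t(z)=p_tz+\int_0^tp_r\dif r,\qquad\ell_t(z)=(b+2p_t^2)z .
\]

Assumption~\ref{ass:model}(a) follows from the Feynman--Kac equation. Given survival up to time $t$, the diffusion has drift $-(a+2p_{t-r})x$ at time $r$. Accordingly, $\Psi_{\cdot,t}$ and $\Phi$ are the flows of
\[
\dot z=1-(2a+4p_{t-r})z\qquad\text{and}\qquad\dot z=1-2az .
\]
Part (b) is checked by differentiation, (c) is Gaussian concentration, (d) is the exponential maximal inequality for Brownian motion, and (e) is It\^o's formula.

For $\vt\ge0$ and $0\le p<\lambda$, define
\begin{equation}\label{eq:A}
y_\vt(p)=\frac{\vt-p}{R(p)},\qquad S_\vt(p)=-\int_0^pq\,y_\vt'(q)\dif q,\qquad\cA(\vt)=\sup_{0\le p<\lambda}S_\vt(p).
\end{equation}
Along a conditioned path ending at time $t$, the quantity $p_{t-r}+R(p_{t-r})z_r$ has zero derivative in $r$. If the path ends at $z$ and $\vt=bz$, it follows that
\begin{equation}\label{eq:path}
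z_{t-s}=y_\vt(p_s),\qquad\vt-\ell_s(z_{t-s})=-p_sR(p_s)\,y_\vt'(p_s).
\end{equation}
Integrating the second identity and using \eqref{eq:gain}, we get
\begin{equation}\label{eq:Ugauss}
U(t-s,z_{t-s})=\alpha-S_\vt(p_s)-\int_{t-s}^t(\theta_q-\vt)\dif q .
\end{equation}
When $a=0$ we read $b/(2a)$ as $\infty$.

\begin{lemma}\label{lem:A}
If $\vt\le\lambda$, then $y_\vt'<0$ on $[0,\lambda)$. If $\lambda<\vt<b/(2a)$, then $y_\vt'$ changes sign once, from negative to positive, at
\[
q(\vt)=\vt-\sqrt{\vt^2+a\vt-b/2},
\]
so that $\cA(\vt)=S_\vt(q(\vt))$. If $\vt\ge b/(2a)$, then $\cA(\vt)=0$. On $[\lambda,b/(2a))$ the function $\cA$ is continuous and strictly decreasing, it tends to $0$ at the right endpoint, and
\begin{equation}\label{eq:Hstar}
\cA(\lambda)=H^*=\frac12\Big(\log\frac{2\lambda+a}{\lambda+a}-\frac\lambda{2\lambda+a}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The statements on signs follow from
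\[
R(p)^2y_\vt'(p)=-2p^2+4\vt p+2a\vt-b=-2(\lambda-p)^2+(\vt-\lambda)(2a+4p).
\]
The function $S_\vt(p)=\int_0^p(y_\vt(q)-y_\vt(p))\dif q$ is affine in $\vt$. For $p>0$ its slope is negative, since $R$ is decreasing. This gives strict monotonicity. It also shows that $\cA$ is convex and lower semicontinuous, hence continuous on $[\lambda,\infty)$ once we know that $\cA(\lambda)$ is finite. As $\vt\uparrow b/(2a)$ we have $q(\vt)\to0$, while $-y'_\vt\le b/R^2$, so $\cA(\vt)\to0$.

Finally, $\pi_s$ is the centred Gaussian law with variance $y_\lambda(p_s)=1/(2(\lambda+a+p_s))$. A direct computation gives
\[
H(s)=S_\lambda(p_s)=\frac12\Big(\log\frac{\lambda+a+p_s}{\lambda+a}-\frac{p_s}{\lambda+a+p_s}\Big),
\]
and this increases to the value in \eqref{eq:Hstar}.
\end{proof}

We assume that, for some constant $K_0$,
\begin{equation}\label{eq:init}
\P\big(\max\nolimits_i|X^i_0|^2\le K_0d\big)\to1 .
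\end{equation}
The following bounds are proved in Appendix~\ref{app:confine}.

\begin{lemma}\label{lem:confine}
Assume \eqref{eq:init} and $\log N=O(d)$. Each bound below holds with probability tending to one.
\begin{enumerate}
\item[\rm(i)] If $a>0$, there is $K_1$ such that, for any $T$ and any times $t_d\ge0$, all types are at most $K_1$ on $[t_d,t_d+T]$.
\item[\rm(ii)] If $a=0$, then for each $T$ all types are at most some constant $K(T)$ on $[0,T]$.
\item[\rm(iii)] If $a=0$ and $M>0$, there is $K_1$ such that, for each $T$, all types are at most $K_1$ on $[0,T]$ up to the first time that $\theta^d$ exceeds $M$.
\end{enumerate}
When $a>0$, stationary systems satisfy \eqref{eq:init}.
\end{lemma}

\subsection{The limiting variance}

For $0<\alpha<H^*$, let $\vt_\alpha$ be the unique solution of $\cA(\vt)=\alpha$ in $(\lambda,b/(2a))$. Put $\vt_0=b/(2a)$, and $\vt_\alpha=\lambda$ for $\alpha\ge H^*$. Set $\sigma_\alpha^2=\vt_\alpha/b$.

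\begin{theorem}\label{thm:gauss}
Assume \eqref{eq:init}, and let $N\to\infty$ with $d^{-1}\log N\to\alpha\in[0,\infty)$. If $a>0$, then for every sequence $t_d\to\infty$,
\begin{equation}\label{eq:limit}
\frac1N\sum_{i=1}^N\bigg|\frac{|X^i_{t_d}|^2}d-\sigma_\alpha^2\bigg|\longrightarrow0\qquad\text{and}\qquad\theta^d_{t_d}\longrightarrow\vt_\alpha
\end{equation}
in probability. This includes the stationary system. If $a=0$ and $\alpha>0$, there is a sequence $T_d\to\infty$ such that \eqref{eq:limit} holds whenever $t_d\to\infty$ and $t_d\le T_d$.

In particular, the variance and the eigenvalue are estimated consistently if and only if $\alpha\ge H^*$.
\end{theorem}

\begin{proof}
Let first $a>0$, and shift $t_d$ to $0$. By Lemma~\ref{lem:confine}(i), Assumption~\ref{ass:system} holds with $I=\R$ and $K=[0,K_1]$. If $\alpha=0$, the claim follows from Proposition~\ref{prop:blind}, because $\Phi_T(K)$ shrinks to the point $1/(2a)$ as $T\to\infty$.

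Now let $\alpha>0$ and fix a typical sequence. Let $\vt^+$ and $\vt^-$ be the supremum and the infimum of $bz$ over all dominant types $z$ at all rational times. At a rational time, every limit point of $\theta^d$ lies in $[\vt^-,\vt^+]$. By (E1) the same is true at every time, so
\begin{equation}\label{eq:sandwich}
\vt^-\le\theta\le\vt^+\qquad\text{almost everywhere.}
\end{equation}
It suffices to prove $\vt^+\le\vt_\alpha\le\vt^-$, since then $\sigma_\alpha^2$ is the only dominant type.

\emph{Step 1: the upper bound.} Suppose that $\vt^+>\vt_\alpha$. Then $\cA(\vt^+)<\alpha$. Also $\vt^+>\lambda$, so $y_{\vt^+}(p)\to\infty$ as $p\uparrow\lambda$. Hence there is a rational $T$ with
\begin{equation}\label{eq:step1}
\cA(\vt^+)<\alpha,\qquad y_{\vt^+}(p_T)>\vt^+/b .
\end{equation}
Choose a type $z$, dominant at some time $t$, for which $\vt=bz$ is so close to $\vt^+$ that
\[
y_\vt(p_T)>\vt^+/b\qquad\text{and}\qquad\max_{s\le T}S_\vt(p_s)+T(\vt^+-\vt)<\alpha .
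\]
Apply Proposition~\ref{prop:main}. By \eqref{eq:Ugauss} and \eqref{eq:sandwich}, $U(r,z_r)>0$ on the closed interval $[s_*,t]$. So (A) holds: we have $s_*=t-T$ and $U(s_*,z_{s_*})\le\alpha$.

Let $(x_r)$ be the conditioned path on $[s_*,t]$ started from a type which is dominant at time $s_*$. Then $x_{s_*}\le\vt^+/b<z_{s_*}$, and hence $x_r<z_r$ throughout. Since $\ell$ is increasing in the type, \eqref{eq:gain} gives
\[
\alpha+U(r,x_r)-U(s_*,x_{s_*})\ge\alpha+U(r,z_r)-U(s_*,z_{s_*})>0 .
\]
By Lemma~\ref{lem:growth}, $\alpha\le U(s_*,x_{s_*})$. But $v_T$ is strictly increasing, so $U(s_*,x_{s_*})<U(s_*,z_{s_*})\le\alpha$. This is a contradiction.

\emph{Step 2: the lower bound.} Suppose that $\vt^-<\vt_\alpha$. We claim that there is $\bar s>0$ such that, for $\vt=\vt^-$,
\begin{equation}\label{eq:step2}
y_\vt'<0\text{ on }[0,p_{\bar s}],\quad\text{and either}\quad y_\vt(p_{\bar s})<0\quad\text{or}\quad S_\vt(p_{\bar s})>\alpha+\bar s(\vt-\vt^-).
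\end{equation}
If $\vt^-<\lambda$, take $p_{\bar s}\in(\vt^-,\lambda)$. Otherwise $\lambda\le\vt^-<\vt_\alpha$, so $\cA(\vt^-)>\alpha$. We then take $p_{\bar s}$ slightly below $q(\vt^-)$, where $q(\lambda)=\lambda$. In both cases Lemma~\ref{lem:A} gives the claim. By continuity, \eqref{eq:step2} also holds for all $\vt$ close to $\vt^-$.

Choose a type $z$, dominant at some time $t$, with $\vt=bz$ close to $\vt^-$. Apply Proposition~\ref{prop:main} with $T>\bar s$. Both $z_r$ and $U(r,z_r)$ are nonnegative on $[s_*,t]$. In view of \eqref{eq:path}, \eqref{eq:Ugauss} and \eqref{eq:sandwich}, property \eqref{eq:step2} forces $s:=t-s_*<\bar s$. So (B) holds.

From $U(s_*,z_{s_*})=0$ we get $\alpha\le\Theta(s_*,t)\le bK_1s$. Thus $s$ lies in the fixed interval $[\alpha/(bK_1),\bar s]$. By \eqref{eq:path} and \eqref{eq:step2}, we have $\vt-\ell_s(z_{s_*})\ge c$, where $c>0$ does not depend on $\vt$ near $\vt^-$. If we choose $z$ with $\vt-\vt^-<c/2$, then
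\[
\theta\ge\vt^-\ge\ell_s(z_{s_*})+c/2
\]
almost everywhere. This contradicts (B), and completes the proof for $a>0$.

\emph{Step 3: Brownian motion.} Let $a=0$ and $\alpha>0$. Steps 1 and 2 apply as soon as Assumption~\ref{ass:system} holds with $I=\R$. We have $\cA(\vt)\to0$ as $\vt\to\infty$, and $R(p_1)<b$. So there is $\bar\vt>bK(1)$ such that $\cA(\vt)<\alpha$ and $y_\vt(p_1)>\vt/b$ for all $\vt\ge\bar\vt$.

Fix an integer $n$. By Lemma~\ref{lem:confine}(ii), Assumption~\ref{ass:system} holds on $I=[0,n]$, without any shift of time. For a typical sequence, define $\vt^+$ over this interval. If $\vt^+>\bar\vt$, then \eqref{eq:step1} holds with $T=1$, and dominant types with $bz$ close to $\vt^+$ occur only at times $t>1$. The argument of Step 1 then gives a contradiction. Hence $\vt^+\le\bar\vt$.

Using (E1) on a fine rational grid, we conclude that $\sup_{[0,n]}\theta^d\le\bar\vt+1$ with probability tending to one. By Lemma~\ref{lem:confine}(iii), all types on $[0,n]$ are then bounded by a constant $K_1$ which does not depend on $n$. A diagonal argument gives $T_d\to\infty$ such that this bound holds on $[0,2T_d]$ with probability tending to one. After shifting $t_d$ to $0$, this is Assumption~\ref{ass:system} with $I=\R$.
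\end{proof}

\begin{remark}
Suppose that the initial law is invariant under simultaneous rotations of the particles. Then a uniformly chosen particle has a rotation-invariant law. By \eqref{eq:limit}, any fixed number of its coordinates converge in law to independent $\mathcal N(0,\sigma_\alpha^2)$ variables. So for $\alpha<H^*$ the output settles down and has Gaussian marginals, while its total variation distance from the target tends to one.
\end{remark}

\subsection{Examples: Ornstein--Uhlenbeck and Brownian dynamics}

The example of \cite{RW} has $a=1/2$ and $b=1$, with target $\mathcal N(0,I_d/2)$. Here
\[
H^*=\tfrac12\log\tfrac32-\tfrac16\approx0.0361 .
\]
As $\alpha$ increases from $0$ to $H^*$, the limiting variance decreases continuously from the unkilled value $1$ to the correct value $1/2$. For $\vt=1-\eps$ we have $q(\vt)\sim\eps/4$ and $\cA(\vt)\sim\eps^3/96$. Hence
\[
1-\sigma_\alpha^2\sim(96\alpha)^{1/3}\qquad\text{as }\alpha\to0 .
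\]
The cube root is the one predicted for adapting populations by the cut-off heuristic of \cite{TLK}.

The QSMC algorithm of \cite{Pollock} is based on Brownian motion. With a standard Gaussian target this corresponds to $a=0$ and $b=1/2$, and
\[
H^*=\tfrac12\log2-\tfrac14\approx0.0966 .
\]
Evaluating \eqref{eq:A} with $w=2q(\vt)\in(0,1)$ gives the whole curve below the threshold:
\[
\sigma_\alpha^2=\frac{w+w^{-1}}2,\qquad
\alpha=\frac{\sigma_\alpha^2}2\operatorname{artanh}w+\frac14\log(1-w^2)-\frac14 .
\]
Thus $\sigma_\alpha^2\sim(48\alpha)^{-1/2}$ as $\alpha\to0$. At $w=1/2$ we have $\alpha\approx0.0214$, so with about $e^{0.0214d}$ particles the limiting variance is still $25\%$ too large. The algorithm of \cite{Pollock} weights its particles and resamples them at discrete times. Our theorems concern its continuous-time counterpart from Section~\ref{sec:background}.

\appendix
\section{Deferred proofs}

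\subsection{Proof of Lemma~\ref{lem:moments}}
\label{app:moments}

By monotone convergence and scaling we may assume that $F\le1$. We work conditionally on $\cF_s$, and write
\[
Z_r=e^{-d\Theta^d(s,r)},\quad G^i=G_r(\xi^i_r),\quad\kappa^i=\kappa_d(X^i_r),\quad\Sigma=\sum_iG^i,\quad Q=\sum_{i\ne j}G^iG^j .
\]
Along a trajectory of $X$, the process $G_r\exp(-\int_s^r\kappa_d)$ is a martingale. Between jumps the particles move independently. So $G^i$ then has drift $\kappa^iG^i$, and $G^iG^j$ has drift $(\kappa^i+\kappa^j)G^iG^j$ for $i\neq j$. In addition, $G^i$ is replaced by $G^j$ at rate $\kappa^i/N$.

The total drift of $\Sigma$ is therefore
\[
\sum_i\kappa^iG^i+\sum_i\kappa^i(\Sigma/N-G^i)=m_r(\kappa_d)\,\Sigma .
\]
Hence $Z\Sigma$ is a bounded martingale with terminal value $S$, which is the first claim.

In the same way, the drift of $Q$ is
\[
\frac{2\Sigma}N\sum_i\kappa^i\sum_{j\ne i}G^j\le2m_r(\kappa_d)\Sigma^2\le2m_r(\kappa_d)(Q+\Sigma).
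\]
So $Z^2Q$ has drift at most $2m_r(\kappa_d)Z_r\cdot Z_r\Sigma_r$. Since $Z\Sigma$ is a martingale and $\int_s^tm_r(\kappa_d)Z_r\dif r=1-Z_t$, we obtain
\[
\E[Z_t^2Q_t]\le Q_s+2\E[S(1-Z_t)] .
\]
Finally, $S^2\le Z_t^2Q_t+Z_tS$ and $Q_s\le(\E S)^2$. Therefore $\E S^2\le(\E S)^2+2\E S$. \qed

\subsection{Proof of Lemma~\ref{lem:events}}
\label{app:events}

Let $k^*=\max_Kk$. By Assumption~\ref{ass:system} we may stop all processes when some type leaves $K$, and we may restrict all counts to lines with $\omega(s)\in K$.

\emph{(E1).} Let $\Delta_q$ be the variance of $k\circ\zeta$ under $m_q$. By Assumption~\ref{ass:model}(e), the motion of the particles contributes to $\theta^d$ a drift at most $C$, and a martingale with variance $O(1/N)$. The jumps contribute the drift $-d\Delta_q$, and a martingale with predictable quadratic variation at most $2k^*N^{-1}\int d\Delta_q\dif q$. Taking expectations and using $\theta^d\ge0$ gives
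\[
\E\int_s^td\Delta_q\dif q\le k^*+C(t-s).
\]
So the second martingale also has variance $O(1/N)$, and Doob's inequality gives (E1).

\emph{(E2).} Take $h\le1$ from Assumption~\ref{ass:model}(d), for $\eps/4$ and $M=\alpha+k^*+1$. It suffices to show that, on each cell of a grid of mesh $h$, no line moves further than $\eps/4$ from its value at the start of the cell. Apply Lemma~\ref{lem:moments} on a cell, with $F$ equal to the indicator of such a move multiplied by $\exp(\int\kappa_d)$. Then $\E S\le Ne^{-Md}$. If the line of some particle at time $q$ has made such a move, then $\E[S\mid\cF_q]\ge e^{-dk^*}$. By Doob's maximal inequality, this happens for some $q$ with probability at most $Ne^{(k^*-M)d}$, which tends to zero.

\emph{(E3).} Apply Lemma~\ref{lem:moments} with $F$ the indicator of the set of lines being counted. By Assumption~\ref{ass:model}(a),
\[
\E[S\mid\cF_s]\le n_s(J)\exp(-d\inf\nolimits_Jv_{t-s}).
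\]
For the second count, Assumption~\ref{ass:model}(c) gives an extra factor $e^{-cd}$. By Markov's inequality, each bound fails with probability at most $1/d$.

\emph{(E4).} Take $F$ to be the indicator of $\rho(\omega(t),\Phi_{t-s}\omega(s))>\eps$, multiplied by $\exp(\int_s^t\kappa_d)$. By Assumption~\ref{ass:model}(c), $\E S\le Ne^{-2cd}$ for some $c>0$. A line with both of the stated properties would force $S\ge e^{d(\alpha-c)}$. By Markov's inequality, this has probability tending to zero.

\emph{(E5).} With $F$ the indicator of $\omega(t)\in J$, the variable $S$ has conditional mean $\mu$ and conditional variance at most $2\mu$. By Chebyshev's inequality, $\P(S<\mu/2,\ \mu\ge d)\le8/d$.

\emph{(E6).} Call the particles counted by $\nu_q$ marked. The motion can only increase $\nu_q$. The jumps increase and decrease it by one, at the respective rates
\[
\beta^+=\frac{\nu_q}N\sum_{i\text{ unmarked}}\kappa_d(X^i_q),\qquad
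\beta^-=\Big(1-\frac{\nu_q}N\Big)\sum_{i\text{ marked}}\kappa_d(X^i_q).
\]
Here $\beta^+-\beta^-=d\nu_q(\theta^d_q-\bar k_q)$ and $\beta^++\beta^-\le2dk^*\nu_q$. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, the jumps give $d^{-1}\log(B+\nu_q)$ a drift of at least
\[
\frac{\nu_q}{B+\nu_q}\Big(\theta^d_q-\bar k_q-\frac{2k^*}B\Big).
\]
The associated martingale has variance $O(1/d)$, and the initial value $d^{-1}\log(B+\nu_s)$ is nonnegative. This gives (E6). \qed

\subsection{Proof of Lemma~\ref{lem:confine}}
\label{app:confine}

We condition on the event in \eqref{eq:init}. Let $f$ be an increasing function of $|x|$, and put $V_t=\sum_if(X^i_t)$. The jumps contribute to $V$ the drift
\[
\sum_i\big(d\theta^d_t-b|X^i_t|^2\big)f(X^i_t)=-N\,\mathrm{Cov}_{m_t}(\kappa_d,f)\le0,
\]
because $\kappa_d$ is also increasing in $|x|$. After localisation, the bounds below also show that the system does not explode.

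(i) Take $f(x)=e^{a|x|^2/2}$. The generator of the motion maps $f$ to $\frac12(ad-a^2|x|^2)f$, so $V$ has drift at most $-V+e^{Cd}$. Hence $\sup_t\E V_t\le e^{C'd}$. The maximal inequality for supermartingales then shows that $V\le e^{(C'+1)d}$ on any interval of fixed length, with probability tending to one. This bounds every type. The same drift bound gives $\E V\le e^{Cd}$ under any stationary law, and \eqref{eq:init} follows by Markov's inequality.

(ii) The function $f_t(x)=(1+t)^{-d/2}\exp(|x|^2/(2+2t))$ is space-time harmonic for Brownian motion. So $\sum_if_t(X^i_t)$ is a nonnegative supermartingale with initial value at most $e^{Cd}$, and the maximal inequality applies.

(iii) Take $f(x)=e^{\eps|x|^2}$ with $2\eps^2<b$. While $\theta^d\le M$, the drift of $V$ is at most
\[
\sum_i\big((\eps+M)d-(b-2\eps^2)|X^i_t|^2\big)f(X^i_t)\le e^{Cd}.
\]
Here $C$ does not depend on $T$, and we may assume that $V_0\le e^{Cd}$. So the stopped process exceeds $e^{(C+1)d}$ on $[0,T]$ with probability at most $(1+T)e^{-d}$. \qed

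\begin{thebibliography}{99}\small

\bibitem{BG} {\sc Baake, E. and Georgii, H.-O.} (2007). Mutation, selection, and ancestry in branching models: a variational approach. {\em J. Math. Biol.} {\bf 54,} 257--303.

\bibitem{BBL} {\sc Bengtsson, T., Bickel, P. and Li, B.} (2008). Curse-of-dimensionality revisited: collapse of the particle filter in very large scale systems. {\em IMS Collections} {\bf 2,} 316--334.

\bibitem{BBHHR} {\sc Berestycki, J., Brunet, \'E., Harris, J.~W., Harris, S.~C. and Roberts, M.~I.} (2015). Growth rates of the population in a branching Brownian motion with an inhomogeneous breeding potential. {\em Stoch. Process. Appl.} {\bf 125,} 2096--2145.

\bibitem{BCJ} {\sc Beskos, A., Crisan, D. and Jasra, A.} (2014). On the stability of sequential Monte Carlo methods in high dimensions. {\em Ann. Appl. Probab.} {\bf 24,} 1396--1445.

\bibitem{BM} {\sc Boninsegni, M. and Moroni, S.} (2012). Population size bias in diffusion Monte Carlo. {\em Phys. Rev. E} {\bf 86,} 056712.

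\bibitem{BD} {\sc Brunet, \'E. and Derrida, B.} (1997). Shift in the velocity of a front due to a cutoff. {\em Phys. Rev. E} {\bf 56,} 2597--2604.

\bibitem{BHM} {\sc Burdzy, K., Ho{\l}yst, R. and March, P.} (2000). A Fleming--Viot particle representation of the Dirichlet Laplacian. {\em Commun. Math. Phys.} {\bf 214,} 679--703.

\bibitem{CCJS} {\sc Cardaliaguet, P., Cirant, M., Jackson, J. and Souganidis, P.~E.} (2026). Uniform in time weak convergence for a Fleming--Viot particle system with hard killing. arXiv:2609.22561.

\bibitem{CMMT} {\sc Champagnat, N., M\'el\'eard, S., Mirrahimi, S. and Tran, V.~C.} (2026). From stochastic individual-based models to free-boundary Hamilton--Jacobi equations. arXiv:2604.06516.

\bibitem{CV} {\sc Champagnat, N. and Villemonais, D.} (2016). Exponential convergence to quasi-stationary distribution and $Q$-process. {\em Probab. Theory Relat. Fields} {\bf 164,} 243--283.

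\bibitem{CD} {\sc Chatterjee, S. and Diaconis, P.} (2018). The sample size required in importance sampling. {\em Ann. Appl. Probab.} {\bf 28,} 1099--1135.

\bibitem{DM00} {\sc Del Moral, P. and Miclo, L.} (2000). A Moran particle system approximation of Feynman--Kac formulae. {\em Stoch. Process. Appl.} {\bf 86,} 193--216.

\bibitem{DM03} {\sc Del Moral, P. and Miclo, L.} (2003). Particle approximations of Lyapunov exponents connected to Schr\"odinger operators and Feynman--Kac semigroups. {\em ESAIM Probab. Stat.} {\bf 7,} 171--208.

\bibitem{Golowich} {\sc Golowich, N., Chen, F., Rohatgi, D., Singhal, R., Domingo-Enrich, C., Foster, D.~J. and Krishnamurthy, A.} (2026). Reject, resample, repeat: understanding parallel reasoning in language model inference. arXiv:2603.07887.

\bibitem{HFOC} {\sc Hall, R., Forien, R., Osmond, M.~M. and Calvez, V.} (2026). Failure of the fittest: limits on asexual adaptation to changing environments. arXiv:2609.35933.

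\bibitem{JR} {\sc Journel, L. and Rousset, M.} (2024). The particle approximation of quasi-stationary distributions: concentration bounds in the uniform case. arXiv:2412.15820.

\bibitem{Nemec} {\sc Nemec, N.} (2010). Diffusion Monte Carlo: exponential scaling of computational cost for large systems. {\em Phys. Rev. B} {\bf 81,} 035119.

\bibitem{Pollock} {\sc Pollock, M., Fearnhead, P., Johansen, A.~M. and Roberts, G.~O.} (2020). Quasi-stationary Monte Carlo and the ScaLE algorithm. {\em J. R. Statist. Soc. B} {\bf 82,} 1167--1221.

\bibitem{Rousset} {\sc Rousset, M.} (2006). On the control of an interacting particle estimation of Schr\"odinger ground states. {\em SIAM J. Math. Anal.} {\bf 38,} 824--844.

\bibitem{RW} {\sc Rudolf, D. and Wang, A.~Q.} (2021). Perturbation theory for killed Markov processes and quasi-stationary distributions. arXiv:2109.13819.

\bibitem{Schweinsberg} {\sc Schweinsberg, J.} (2017). Rigorous results for a population model with selection I: evolution of the fitness distribution. {\em Electron. J. Probab.} {\bf 22,} no.~37.

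\bibitem{TLK} {\sc Tsimring, L.~S., Levine, H. and Kessler, D.~A.} (1996). RNA virus evolution via a fitness-space model. {\em Phys. Rev. Lett.} {\bf 76,} 4440--4443.

\bibitem{Villemonais} {\sc Villemonais, D.} (2014). General approximation method for the distribution of Markov processes conditioned not to be killed. {\em ESAIM Probab. Stat.} {\bf 18,} 441--467.

\bibitem{WKRS} {\sc Wang, A.~Q., Kolb, M., Roberts, G.~O. and Steinsaltz, D.} (2019). Theoretical properties of quasi-stationary Monte Carlo methods. {\em Ann. Appl. Probab.} {\bf 29,} 434--457.

\end{thebibliography}
\end{document}
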